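\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vare}{\varepsilon}
\newcommand{\per}{\mathcal{T}}
\newcommand{\rot}{\mathsf{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\smallskip\noindent{\bf #1}:}{\hfill\rule{2mm}{3mm}\medskip}

\begin{document}
\title{The optimal exponent for confinement of vorticity\\ in two dimensional exterior flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iftimie, Lopes Filho and Nussenzveig Lopes [Quart. Appl. Math. 65 (2007) 499--521] proved that, for ideal flow outside a smooth planar obstacle, the support of a nonnegative vorticity has diameter $O(t^{1/2})$. We improve this to $O(t^{1/2}(\log t)^{-1/4})$ for every value of the circulation, with larger logarithmic gains for certain values, and we show that the exponent $1/2$ cannot be lowered. For every obstacle other than a disk and every $\beta\in(0,1/2)$, we construct a finite collection of positive vortex patches whose diameter is comparable to $t^\beta$ for all large $t$. The proofs use: (1) a bound on the flux of angular momentum through scales that carry little vorticity; (2) a normal form of arbitrary order for widely separated patches; and (3) a chain of vortex pairs, steered by a chaotic group of three vortices, which carries angular momentum away from the obstacle.
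\end{abstract}

\section{Introduction}

In two-dimensional ideal flow the support of a nonnegative vorticity can spread only slowly, and a confinement estimate is a bound for the rate of spreading. In the full plane such bounds come from the conservation of the moment of inertia. An obstacle which is not a disk exerts a torque on the fluid and destroys this conservation law. This article determines the effect of that loss on the confinement exponent.

Consider bounded, nonnegative, compactly supported vorticity outside a smooth obstacle. Let $m$ be its mass, $\alpha$ the circulation at infinity and $d(t)$ the diameter of its support. Marchioro \cite{M96} proved that $d(t)=O(t^{1/2+\vare})$, and that $d(t)=O(t^{1/3})$ outside a disk. Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN} obtained $d(t)=O(t^{1/2})$, with an additional factor $(\log t)^{-1/4}$ if $\alpha\le0$ or $\alpha>m$. To our knowledge these are still the best bounds for a general obstacle; see the account in \cite{CFW}. Our first result, Theorem \ref{upper}, improves them for every $\alpha$. For $t\ge2$ it gives
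\[
d(t)\le C\,t^{1/2}\times
\begin{cases}
(\log t)^{-1/4}&\text{if }0<\alpha\le m,\\
(\log t)^{-1/2}&\text{if }\alpha=0,\\
(\log t)^{-3/4}&\text{if }\alpha<0\text{ or }\alpha>m.
\end{cases}
\]
Our main result, Theorem \ref{lower}, is that no power of $t$ can be gained in general. For every obstacle which is not a disk and every $\beta\in(0,1/2)$, there is a solution with $0<\alpha<m$ such that
\[
C^{-1}(1+t)^\beta\le d(t)\le C(1+t)^\beta\qquad\text{for all }t\ge0 .
\]
Thus the optimal confinement exponent is $1/2$ for every obstacle except the disk. In \cite{ILN} it was asked whether some bounded quantity could replace the moment of inertia in the absence of symmetry. In our examples all of the vorticity goes to infinity, so no coercive moment remains bounded.

The theory in the full plane is quite different. Marchioro's bound $t^{1/3}$ \cite{M94} was lowered to $(t\log t)^{1/4}$ by Iftimie, Sideris and Gamblin \cite{ISG}, with a similar result due to Serfati, and recently to $t^{1/4}$ by Cao, Fan and Wang \cite{CFW}. Fan, Guo and Luo \cite{FGL} constructed positive patches whose diameter grows by any prescribed factor in finite time, using three vortices to drive a particle outward. Finite collections of vortices which separate for all time were constructed by Zbarsky \cite{Zb} and by D\'avila, del Pino, Musso and Parmeshwar \cite{DPMP}, but these use vorticity of both signs.

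Both of our theorems concern the passage of angular momentum from the obstacle to large distances. It must cross every intermediate scale, and some scale always carries mass $O(1/\log t)$. This is the source of the logarithmic gain. Conversely, we place groups of patches at distances $r_1\ll r_2\ll\dots\ll r_N$, each a power of $t$. The innermost group draws angular momentum from the obstacle, and each group drives the next through its time-averaged dipole moment. The last group can receive angular momentum at the rate $r_{N-1}/r_N$, which is a small negative power of $t$ if $N$ is large. This allows $r_N^2$ to grow almost linearly.

Several tools are taken from earlier work. We pass from low moments to the support by Gamblin's method of high moments \cite[Appendix]{ISG}, in the convolution form of \cite{CFW}. Melnikov's method was applied to point vortices by Ziglin \cite{Zi} and by Koiller and Carvalho \cite{KC}. Steering slow variables by the itinerary in a horseshoe is the idea of \cite{GT,BG}, and a selection of nested arcs is also used in \cite{FGL}. The normal form adapts classical averaging, see \cite{Kr}. As in \cite{DPMP}, the global solution is obtained by solving backward from large times.

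There are five further sections. Section 2 fixes notation and recalls what we need from \cite{ILN}. The confinement estimate is proved in Section 3. Section 4 reduces the motion of widely separated patches to that of their centers, and Section 5 studies two systems of point vortices. These are assembled in Section 6 to produce the spreading solutions.

\section{Preliminaries on exterior flow}

We identify $\R^2$ with $\C$, so that $x^\perp=ix$, and we write $x\times y=\im(\bar xy)$. Let $\Omega$ be the interior and $\Omega^c$ the exterior of a smooth Jordan curve. Let $T$ be the conformal map from $\Omega^c$ onto $\{|z|>1\}$ which fixes infinity and has positive derivative there. After a translation and a dilation, $T(z)=z+O(1/z)$. With $z^*=1/\bar z$, the Euler equations are
\begin{equation}\label{euler}
\begin{gathered}
\omega_t+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad
\psi(x)=\int G(x,y)\omega(y)\,dy+\frac{\alpha}{2\pi}\log|T(x)|,\\
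G(x,y)=\frac1{2\pi}\log\frac{|T(x)-T(y)|}{|T(x)-T(y)^*|\,|T(y)|},
\end{gathered}
\end{equation}
where $\alpha$ is constant, see \cite[Section 2]{ILN}. The initial vorticity $\omega_0$ is always bounded, nonnegative and compactly supported, with mass $m>0$. Set
\[
\theta=0\ \text{ if }0<\alpha\le m,\qquad \theta=\tfrac12\ \text{ if }\alpha=0,\qquad
\theta=1\ \text{ if }\alpha<0\text{ or }\alpha>m .
\]
In this section and the next, $r=|T(x)|$ and $s=|T(y)|$, and constants depend only on $\Omega$, $\alpha$, $m$, $\|\omega_0\|_{L^\infty}$ and $R_0=\max_{\supp\omega_0}|T|$. The following facts are contained in \cite[Lemmas 1, 9, 11, Theorem 6 and Remark 8]{ILN}.

\begin{lemma}\label{known}
The derivative $T'$ is bounded, and for all $t\ge0$ and $\rho\ge2$,
\begin{gather}
\bigl||T'(x)|^2-|T'(y)|^2\bigr|\le C\frac{|T(x)-T(y)|}{\min(r,s)^2},\qquad
\int\frac{\omega(y,t)\,dy}{|T(x)-T(y)^*|}\le\frac Cr,\label{k1}\\
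\int_{r>\rho}\omega(x,t)\,dx\le C(\log\rho)^{-\theta}.\label{k2}
\end{gather}
\end{lemma}

The factor $1/r$ in \eqref{k1} is not stated in \cite{ILN}, but it is immediate for $r\ge2$.

Far from the obstacle we use another form of $\psi$. Let $\gamma=(\alpha-m)/2\pi$, so that $2\pi\gamma$ is the circulation around $\Omega$. Up to an additive function of time,
\begin{equation}\label{far}
\begin{gathered}
\psi(x)=\gamma\log|T(x)|+\frac1{2\pi}\int\bigl(\log|x-y|+\mathcal R(x,y)\bigr)\omega(y)\,dy,\\
\mathcal R(x,y)=\log\Bigl|\frac{T(x)-T(y)}{x-y}\Bigr|-\log\Bigl|1-\frac1{T(x)\overline{T(y)}}\Bigr| .
\end{gathered}
\end{equation}
Near infinity, $\mathcal R$ is a real analytic function of $(1/x,1/y)$ which vanishes when either argument is zero. If $\Omega$ is not a disk then, after a rotation,
\[
T(z)=z\bigl(1+bz^{-q}+O(z^{-q-1})\bigr)\qquad\text{with }b>0\text{ and an integer }q\ge2 .
\]
Up to terms of order greater than $q$ in $(1/x,1/y)$, we then have
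\begin{equation}\label{expand}
\log|T(x)|=\log|x|+b\re x^{-q},\qquad
\mathcal R(x,y)=-\log\Bigl|1-\frac1{x\bar y}\Bigr|-b\re\sum_{l=1}^{q-1}x^{-l}y^{l-q}.
\end{equation}

\section{Moment bounds and confinement}

Here we estimate the moments $M_n(t)=\int r^n\omega(x,t)\,dx$, first for $n=2$ and then for all $n$. Both steps rely on the same inequality.

\begin{lemma}\label{flux}
For every smooth function $\sigma$,
\[
\Bigl|\frac d{dt}\int\sigma(r^2)\omega\,dx\Bigr|\le
C\iint\Bigl|\frac{\sigma'(r^2)-\sigma'(s^2)}{r^2-s^2}\Bigr|\,rs\,\omega(x)\omega(y)\,dxdy
+C\int\frac{|\sigma'(r^2)|}{r}\,\omega\,dx .
\]
\end{lemma}

\begin{proof}
With $\xi=T(x)$ and $\eta=T(y)$, the derivative equals
\[
\frac1\pi\iint\sigma'(r^2)|T'(x)|^2\Bigl(\frac{\xi\times\eta}{|\xi-\eta|^2}-\frac{\xi\times\eta^*}{|\xi-\eta^*|^2}\Bigr)\omega(x)\omega(y)\,dxdy .
\]
Since $|\xi\times\eta^*|\le|\xi-\eta^*|$, the second term is controlled by \eqref{k1}. We symmetrize the first term and assume $s\le r$. The factor multiplying $\xi\times\eta/|\xi-\eta|^2$ becomes
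\[
|T'(x)|^2\bigl(\sigma'(r^2)-\sigma'(s^2)\bigr)+\sigma'(s^2)\bigl(|T'(x)|^2-|T'(y)|^2\bigr).
\]
By \eqref{k1} and $|\xi\times\eta|\le s|\xi-\eta|$, the second summand contributes at most $C|\sigma'(s^2)|/s$. For the first we use $|r^2-s^2|\,|\xi\times\eta|\le rs|\xi-\eta|^2$, as in \cite{CFW}. This is the Cauchy--Schwarz inequality $|r^2-s^2||\sin\varphi|+2rs\cos\varphi\le r^2+s^2$.
\end{proof}

\begin{proposition}\label{inertia}
If $t_1$ is large, then $M_2(t)\le Ct_1(\log t_1)^{-\frac32-2\theta}$ for $0\le t\le t_1$.
\end{proposition}

\begin{proof}
Put $\ell=\log t_1$. Fix a smooth positive function $f$ on $(0,\infty)$ with $f(a)=a$ for $a\le1$ and $f(a)=a^{-1/2}$ for $a\ge2$. For $\rho\in I=[t_1^{1/4},t_1^{1/3}]$ define
\[
m_\rho(t)=\int f(r^2/\rho^2)\,\omega\,dx,\qquad g_\rho(r)=\frac{r\rho}{r^2+\rho^2}.
\]
We apply Lemma \ref{flux} to $\sigma(a)=a-\rho^2f(a/\rho^2)$. Since $|f''(a)|\le C(1+a)^{-2}$, the kernel of the double integral is at most $Cg_\rho(r)g_\rho(s)$, and it vanishes if $r,s\le\rho$. We have $g_\rho\le Cf(r^2/\rho^2)$ for $r\ge\rho$, and $g_\rho^2\le Cf(r^2/\rho^2)$ for all $r$. We split $\int g_\rho\,\omega$ at $r=t_1^{1/8}$, using Cauchy--Schwarz and \eqref{k2} on the outer part, and obtain
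\begin{equation}\label{bottle}
|M_2'-\rho^2m_\rho'|\le Cm_\rho\bigl(t_1^{-1/8}+(\ell^{-\theta}m_\rho)^{1/2}\bigr).
\end{equation}
The integral $\int_0^\infty f(r^2/\rho^2)\,d\rho/\rho$ is a finite constant, so the same splitting gives $\int_Im_\rho\,d\rho/\rho\le C\ell^{-\theta}$. Hence at each time there is $\rho\in I$ with $m_\rho<\epsilon\equiv C_1\ell^{-1-\theta}$. Whenever $m_\rho\le\epsilon$, the right side of \eqref{bottle} is at most $F\equiv C_2\ell^{-3/2-2\theta}$.

Let $t_*$ maximize $M_2(t)-Ft$ on $[0,t_1]$, and choose $\rho\in I$ with $m_\rho(t_*)<\epsilon$. Let $t'\ge0$ be the smallest time such that $m_\rho\le\epsilon$ on $[t',t_*]$. By \eqref{bottle},
\[
0\le\bigl(M_2(t_*)-Ft_*\bigr)-\bigl(M_2(t')-Ft'\bigr)\le\rho^2\bigl(m_\rho(t_*)-m_\rho(t')\bigr).
\]
Thus $m_\rho(t')<\epsilon$, which forces $t'=0$. It follows that $M_2(t)\le M_2(0)+\epsilon t_1^{2/3}+Ft_1$ on $[0,t_1]$.
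\end{proof}

\begin{theorem}\label{upper}
For all $t\ge0$, the support of $\omega(\cdot,t)$ is contained in the set
\[
|x|\le C(1+t)^{\frac12}\,[\log(2+t)]^{-\frac14-\frac\theta2}.
\]
\end{theorem}

\begin{proof}
Let $t_1$ be large, $\ell=\log t_1$ and $R=t_1^{1/2}\ell^{-1/4-\theta/2}$. It suffices to show that $r\le CR$ on the support for $t\le t_1$. On this interval, Proposition \ref{inertia} and \eqref{k2} give
\[
M_2\le CR^4/t_1,\qquad M_1\le mt_1^{1/8}+C(\ell^{-\theta}M_2)^{1/2}\le CR^3/t_1 .
\]
Set $Y_n(\tau)=t_1R^{-n-2}M_n(t_1\tau)$ for $0\le\tau\le1$. There is a constant $A\ge2$ with $Y_1\le A$ and $Y_2\le A/4$. Also, $Y_n(0)\le mt_1R^{-2}(R_0/R)^n\le n^{-2}$ for all $n\ge1$. For even $n\ge4$, Lemma \ref{flux} with $\sigma(a)=a^{n/2}$ yields
\[
Y_n'\le Cn\sum_{j\text{ odd},\ 1\le j\le n-3}Y_jY_{n-2-j}.
\]
Here the term $CnM_{n-3}$ has been absorbed by means of $M_1\ge m$.

We claim that $Y_n\le An^{-2}e^{Bn\tau}$ for all even $n\ge2$, if the constant $B$ is large. Assume this for the even indices below $n$. Then $Y_j\le2Aj^{-2}e^{Bj\tau}$ for odd $j\le n-3$, because $Y_j^2\le Y_{j-1}Y_{j+1}$ for $j\ge3$. Since $\sum_jj^{-2}(n-2-j)^{-2}\le Cn^{-2}$, integration gives
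\[
Y_n\le n^{-2}+C_3A^2B^{-1}n^{-2}e^{Bn\tau}.
\]
The claim follows with $B=2C_3A$. Taking $n$-th roots and letting $n\to\infty$, we find $r\le e^BR$ on the support.
\end{proof}

\section{Widely separated patches}

Our examples consist of nearly circular patches of fixed size. They must remain nearly circular for times which are arbitrarily high powers of their smallest mutual distance. This section provides the necessary normal form.

Fix $\gamma\in\R$, strengths $\Gamma_1,\dots,\Gamma_J>0$ and rationally independent numbers $\nu_1,\dots,\nu_J>0$. We consider
\[
\omega=\sum_k2\nu_k\mathbf 1_{D_k},\qquad |D_k|=\pi\rho_k^2,\qquad \rho_k^2=\Gamma_k/\nu_k ,
\]
so that the patch $D_k$ has mass $2\pi\Gamma_k$. Its centroid is denoted by $z_k$, and $X_k(a)$, $a\in\T=\R/2\pi\mathbb Z$, is a counterclockwise parametrization of its boundary. We obtain a solution of \eqref{euler} if the boundary points move with the fluid, that is (see \cite[Chapter 8]{MB}), if
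\begin{equation}\label{contour}
\partial_tX_k(a)=-\frac{\nu_k}{\pi}\int_\T\log|X_k(a)-X_k(\tilde a)|\,X_k'(\tilde a)\,d\tilde a+u_k(X_k(a)).
\end{equation}
Here $u_k$ is $u$ minus the velocity that $D_k$ would induce in the full plane. We call $1/z_k$ and $1/(z_k-z_l)$ the \emph{inverse distances}, and we let $\vare(z)$ be the largest of their moduli. The point vortex field is
\begin{equation}\label{pv}
V^0_k(z)=\frac{i\gamma}{\bar z_k}+\sum_{l\ne k}\frac{i\Gamma_l}{\bar z_k-\bar z_l}.
\end{equation}
Let $\mathcal W$ be the Banach algebra of functions on $\T$ with norm $\sum(1+|n|)2^{|n|}|\hat X(n)|$. Let $\mathcal E$ be the space of complex sequences $(c_{k,n})_{k\le J,\,n\ge1}$ with norm $\sum n2^n|c_{k,n}|$.

\begin{proposition}\label{nf}
Let $K\ge3$. There are smooth coordinates $y\in\C^J$, $\phi\in\T^J$, $w=(w^1,w^2)\in\mathcal E^2$ for the curves $(X_k)$, valid when $\vare=\vare(y)$ and $\|w\|$ are small, such that
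\begin{equation}\label{round}
X_k(a)=y_k+\rho_ke^{i(\phi_k+a)}+O(\vare+\|w\|)\quad\text{in }\mathcal W,
\end{equation}
and such that \eqref{contour} becomes
\begin{equation}\label{normal}
\dot y=V(y)+\mathcal N,\quad\dot\phi=\tilde\nu(y)+\mathcal N,\quad
\dot w^1=i\Lambda(y)w^1+\mathcal N,\quad\dot w^2=B(y)w^1+\mathcal N .
\end{equation}
Each $\mathcal N$ is a smooth term of size $O(\vare^K+\|w\|^2)$ whose first derivatives are $O(\vare^K+\|w\|)$. Moreover $V-V^0=O(\vare^2)$ and $D(V-V^0)=O(\vare^3)$. The functions $\tilde\nu,\Lambda,B$ and their first derivatives are bounded, and $\Lambda(y)$ is a real diagonal operator.
\end{proposition}

\begin{proof}
\emph{Step 1: analyticity.} Let $\mathcal A$ be the algebra of functions on $\T^2$ with norm $\sum2^{|n|+|\tilde n|}|\hat F(n,\tilde n)|$. The difference quotient $\delta X=(X(a)-X(\tilde a))/(e^{ia}-e^{i\tilde a})$ defines a bounded map $\mathcal W\to\mathcal A$. If $X$ is close to a uniformly parametrized circle, $\delta X$ is close to a nonzero constant, so $\log|\delta X|$ and $1/\delta X$ depend analytically on $X$. The kernel in \eqref{contour} is $\log|e^{ia}-e^{i\tilde a}|+\log|\delta X|$, and the $a$-derivative of the integral is
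\[
\mathrm{p.v.}\int_\T\re\Bigl(\frac{X'(a)}{(e^{ia}-e^{i\tilde a})\,\delta X}\Bigr)X'(\tilde a)\,d\tilde a .
\]
Integration in $\tilde a$ against $\mathrm{p.v.}\,(e^{ia}-e^{i\tilde a})^{-1}$ sends $e^{i(na+\tilde n\tilde a)}$ to $\pm\pi e^{i(n+\tilde n-1)a}$. Hence the integral in \eqref{contour} is a real analytic map into $\mathcal W$.

\emph{Step 2: first coordinates.} Write $X_k=z_k+\rho_ke^{i(\phi_k+a)}(1+h_k(a))$ with $\hat h_k(0)$ real, and put
\[
w_{k,n}=\Bigl(e^{-i\phi_k}\bigl(\hat h_k(n+1)+\overline{\hat h_k(-n-1)}\bigr),\ \hat h_k(n)\Bigr)\in\C^2,\qquad n\ge1 .
\]
By the implicit function theorem, the conditions on the area and on the centroid determine $\hat h_k(0)$ and $\hat h_k(1)+\overline{\hat h_k(-1)}$ as analytic functions of size $O(\|w\|^2)$. So $(z,\phi,w)$ are coordinates. The shifts $X_k\mapsto X_k(\cdot+s_k)$ commute with \eqref{contour}, and they act by
\begin{equation}\label{shift}
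\phi_k\mapsto\phi_k+s_k,\qquad w_{k,n}\mapsto e^{ins_k}w_{k,n}.
\end{equation}

Consider a single patch $X=e^{i(\nu t+a)}(1+h)$ of height $2\nu$ in the full plane. To first order in $h$, the interior velocity is $i\nu x$ plus that of a vortex sheet of density $2\nu\re h$ on the unit circle. This gives Kelvin's linearization
\[
\partial_t\hat h(n)=0\quad(n\ge0),\qquad
\partial_t\hat h(-n)=-i\nu\bigl(\hat h(-n)+\overline{\hat h(n)}\bigr)\quad(n\ge1).
\]
Therefore, without the terms $u_k$, system \eqref{contour} reads $(\dot z,\dot\phi,\dot w)=(0,\nu,0)+O(\|w\|^2)$, where now $\nu=(\nu_k)$.

\emph{Step 3: averaging.} Call a function of $(z,\phi,w)$ \emph{expandable} if it is real analytic in $\phi$, $w$ and the inverse distances, for all $\phi$ and small values of the other arguments, and if its Taylor coefficients in those arguments are trigonometric polynomials in $\phi$. Its part of \emph{degree} $d$ is the part which is homogeneous of degree $-d$ in $z$. This part is $O(\vare^d)$, and differentiation in $z$ raises the degree by one. In this proof, $\equiv$ denotes equality of all parts of degree at most $K$. Let $\mathcal P$ be the finite-dimensional space of functions of $z$ which are polynomials of degree at most $K$ in the inverse distances and their conjugates.

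We expand \eqref{far} about the centroids. The moments of the patches about their centroids are polynomial contour integrals, and $\mathcal W$ is an algebra, so the vector field \eqref{contour} is expandable. Its part of degree $0$ was found in Step 2, and its part of degree $1$ is $(V^0(z),0,0)$.

For $d=2,\dots,K$, and for each $d$ first with $j=0$ and then with $j=1$, let $F$ be the part of the vector field of degree $d$ and of order $j$ in $w$. By rational independence, there is a unique trigonometric polynomial $g$ of mean zero in $\phi$ with $\nu\cdot\partial_\phi g=F-\langle F\rangle$, where $\langle F\rangle$ is the mean in $\phi$. Substitute $\mathrm{id}+g$ for the coordinates. This replaces $F$ by $\langle F\rangle$. Its other effects have degree greater than $d$, or degree $d$ and order greater than $j$ in $w$. It preserves expandability and commutes with \eqref{shift}.

We call the resulting coordinates $(y,\phi,w)$. The terms of degree at most $K$ and order at most $1$ in $w$ are now independent of $\phi$. The real representations $e^{ins_k}$, $n\ge1$, are nontrivial and pairwise inequivalent. So equivariance under \eqref{shift} leaves only
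\[
\dot y=V(y)+\mathcal N,\qquad\dot\phi=\tilde\nu(y)+\mathcal N,\qquad\dot w=A(y)w+\mathcal N ,
\]
where $A$ acts on each $w_{k,n}$ by a complex $2\times2$ matrix $A_{k,n}$. The entries of these matrices have no constant term, and they are bounded in $\mathcal P$ uniformly in $n$, because the coefficients of $A$ are bounded operators. Put $\mathcal D=V\cdot\partial_y+\tilde\nu\cdot\partial_\phi$.

\emph{Step 4: changes of parameter.} Fix $k$ and $n$, and let $c$ be a real combination of $\cos na$ and $\sin na$. Along $\{w=0\}$, let $Y_c$ be the variation which changes $X_k$ by $c\,\partial_aX_k$ and leaves the other curves fixed. By \eqref{shift}, on $\{w=0\}$ we may replace $\partial_a$ by $\partial_{\phi_k}$, both on $X_k$ and on the right side of \eqref{contour}. In particular $Y_c$ is expandable, with coefficients of norm $O(\|c\|_{\mathcal W})$.

Equation \eqref{contour} commutes with changes of parameter. Hence the derivative of its right side in the direction $Y_c$ is obtained by applying $c\,\partial_a$ to the $k$-th component. In the new coordinates this says that
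\[
\mathcal DY_c\equiv\mathcal M(y)Y_c,\qquad
\mathcal M(\delta y,\delta\phi,\delta w)=(DV\delta y,\,D\tilde\nu\,\delta y,\,A\,\delta w).
\]
Both $\mathcal M$ and $\mathcal D-\nu\cdot\partial_\phi$ raise the degree. Suppose the parts of $Y_c$ of degree less than $d\le K$ are independent of $\phi$. Then $\nu\cdot\partial_\phi$ of the part of degree $d$ is independent of $\phi$, hence zero, so this part is independent of $\phi$ as well.

Thus the truncation of $Y_c$ at degree $K$ depends only on $y$. By equivariance under \eqref{shift}, its only nonzero component is $w_{k,n}$, and as $c$ varies it fills a complex line $\C\mathbf e(y)$. Taking $c=2\sin na$, whose norm is comparable to the weight of $w_{k,n}$, we get
\[
\mathbf e=(0,1)+O(\vare),\qquad\mathcal D\mathbf e\equiv A_{k,n}\mathbf e ,
\]
with the entries of $\mathbf e$ bounded in $\mathcal P$ uniformly in $n$. Let $\mathbf f=(1,0)$, and write
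\[
w_{k,n}=w^1_{k,n}\mathbf f+w^2_{k,n}\mathbf e,\qquad A_{k,n}\mathbf f=\lambda_{k,n}\mathbf f+b_{k,n}\mathbf e .
\]
Then $\dot w^1=\diag(\lambda_{k,n})w^1+\mathcal N$ and $\dot w^2=\diag(b_{k,n})w^1+\mathcal N$. It remains to remove $\re\lambda_{k,n}$.

\emph{Step 5: the symplectic form.} For an area preserving variation $\xi=(\xi_k)$ of the curves, let $f_k$ be a periodic primitive of $\xi_k\times X_k'$. Define
\[
\mathcal S(\xi,\tilde\xi)=\sum_k\nu_k\int_\T f_k\tilde f_k'\,da .
\]
Varying the identity $\partial_tX_k\times X_k'=-\partial_a[\psi(X_k)]$, we find that solutions of the linearized equation satisfy
\[
\partial_tf_k'(a)=-\partial_a\sum_l2\nu_l\int_\T G(X_k(a),X_l(\tilde a))f_l'(\tilde a)\,d\tilde a .
\]
Since $G$ is symmetric, $\mathcal S$ is invariant under the flow. Clearly each $Y_c$ lies in its kernel.

On $\{w=0\}$, regard $\mathbf f$ as a variation of $w_{k,n}$, and let $S(y)$ be the mean in $\phi$ of $\mathcal S(\mathbf f,i\mathbf f)$. Its constant term is $-\pi\nu_k\rho_k^4/(n+1)\ne0$. Invariance and the kernel property give $\mathcal DS+2(\re\lambda_{k,n})S\equiv0$. Expanding $-\frac12\log|S|$, we conclude that
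\[
\re\lambda_{k,n}\equiv\mathcal Dg_{k,n}\quad\text{for some real }g_{k,n}\in\mathcal P .
\]
The truncation of $\mathcal D$ is a linear map on the finite-dimensional space $\mathcal P$, so it has a bounded right inverse on its range. We may therefore choose $g_{k,n}$ bounded in $\mathcal P$ uniformly in $n$. Replacing $w^1_{k,n}$ by $e^{-g_{k,n}(y)}w^1_{k,n}$ gives \eqref{normal}, with $\Lambda=\diag(\im\lambda_{k,n})$.
\end{proof}

\section{Two systems of point vortices}

We now prepare the two kinds of groups used in the construction. The integer $q\ge2$ is the one in \eqref{expand}. The system $\dot x=V^0(x)$ is invariant under rotations, and under reflections combined with time reversal. Consequently, if all the vortices lie on a line through the origin at two different times, then the motion is periodic up to a rotation.

The first system has three vortices, of strengths $(\Gamma_1,\Gamma_2,\Gamma_3)=(1,\lambda,\mu)$. We introduce
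\begin{gather*}
H=\gamma\sum_k\Gamma_k\log|x_k|+\sum_{k<l}\Gamma_k\Gamma_l\log|x_k-x_l|,\qquad L=\sum_k\Gamma_k|x_k|^2,\qquad P=\sum_k\Gamma_kx_k,\\
F_l=\sum_k\Gamma_kx_k^{-l},\qquad Q=\gamma F_q-\frac12\sum_{l=1}^{q-1}F_lF_{q-l}.
\end{gather*}
The dipole moment $P$ will drive the next group, while $Q$ will give the torque exerted by the obstacle. A rotation by $\vartheta$ multiplies $(P,Q)$ by $\rot_\vartheta=\diag(e^{i\vartheta},e^{-iq\vartheta})$.

Let $\Sigma$ be the section on which $\sigma=x_2/x_1$ is real and close to $3$. Suppose first that $\mu=0$. For $\gamma=\lambda=0$, the orbit through $(1,3)$ is $x_1=1$, $x_2=1+2e^{it/4}$, and $x_2/x_1$ crosses the real axis transversally at $t=0$ and $t=4\pi$. So for small $\gamma$ and $\lambda$, a pair $(x_1,x_2)$ starting on $\Sigma$ returns to it after a time $|x_1|^2\per(\sigma)$, rotated by an angle $\Theta(\sigma)$. These functions are smooth in the parameters, and $\Theta=\gamma\per$ if $\lambda=0$. Without an argument, $\per$ and $\Theta$ denote the values at $\sigma=3$. We take $\gamma<0$ small and then $\lambda$ small, so that
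\begin{equation}\label{small}
0<|\Theta(\sigma)|<\pi/q,\qquad\gamma(1+\lambda)+\lambda<0 .
\end{equation}

On the union of these orbits, define $\chi(x_1,x_2)\in\C^2$ to be $(\rot_{\Theta(\sigma)}-I)^{-1}$ applied to the integral of $(P,Q)$ over one return time, along the orbit starting at $(x_1,x_2)$. Then $\dot\chi=(P,Q)$ when $\mu=0$, and the components of $\chi$ are homogeneous of degrees $3$ and $2-q$. For $\mu\ge0$ we obtain
\begin{equation}\label{cob}
(P,Q)=\frac{d\chi}{dt}+\mu\Pi(x)+O(\mu^2),\qquad
\Pi=\partial_\mu(P,Q)\big|_{\mu=0}-D\chi\cdot\Bigl(\frac i{\bar x_k-\bar x_3}\Bigr)_{k=1,2},
\end{equation}
and $\Pi(e^{i\vartheta}x)=\rot_\vartheta\Pi(x)$. Let $g$ be the return map of $\xi=x_3/x_1$ for $\mu=0$ and $\sigma=3$.

We use Melnikov's theorem in the following form \cite[Section 4.5]{GH}. Let a planar Hamiltonian field have a loop $X(\tau)$ homoclinic to a saddle. Perturb it by $\lambda Y_1(X,\varphi)+O(\lambda^2)$, periodic in a phase $\varphi$ which advances at the rate $\varpi+O(\lambda)$, $\varpi\ne0$. Suppose that $\int X'(\tau)\times Y_1(X(\tau),\varphi+\varpi\tau)\,d\tau$ has a simple zero. Then, for small $\lambda\ne0$, the return map has a saddle with a transverse homoclinic orbit. As $\lambda\to0$, this orbit tends to a time translate of the loop, with uniformly exponential tails.

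\begin{lemma}\label{homoclinic}
If $\gamma<0$ is small, and then $\lambda>0$ is small, $g$ has a saddle with a transverse homoclinic orbit. Let $x^p(t)$ and $x^h(t)$ be the corresponding solutions for $\mu=0$, with $(x_1,x_2)(0)=(1,3)$. Then both components of
\[
\iota=\int_\R\bigl(\Pi(x^h(t))-\Pi(x^p(t))\bigr)\,dt
\]
are nonzero.
\end{lemma}

\begin{proof}
Put $X=F_1x_3/\gamma$ and $d\tau=|F_1|^2dt/\gamma$. The equation for $x_3$ becomes
\[
\frac{dX}{d\tau}=i\Bigl(\frac1{\bar X}-1\Bigr)+\gamma Y,\qquad
|F_1|^2\,Y=\frac{\dot F_1}{F_1}X+i\frac{F_1}{\bar F_1}\sum_{k=1,2}\frac{\Gamma_k\bar X}{\bar x_k(\gamma\bar X/\bar F_1-\bar x_k)} .
\]
The field $Y$ is periodic in time, and its phase advances at a rate $O(\gamma)$ in $\tau$. It is smooth for $|X|<2$ and $(\gamma,\lambda)$ near $0$. The sum is antiholomorphic in $X$, so $\operatorname{div}Y=2|F_1|^{-2}\frac d{dt}\log|F_1|$. For $\lambda=0$, $Y$ is autonomous and divergence free.

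For $\gamma=0$ the stream function is $\log|X|-\re X$. It has a saddle at $X=1$, with the homoclinic loop
\[
X=\varrho(\vartheta)e^{i\vartheta},\qquad\log\varrho=-1+\varrho\cos\vartheta,\qquad0<\varrho\le1 .
\]
This loop persists, as a level curve, for small $\gamma$ and $\lambda=0$. Consider the Melnikov function for $Y_1=\gamma\partial_\lambda Y|_{\lambda=0}$, divided by $\gamma$. As $\gamma\to0$ it converges in $C^1$, up to sign, to the flux of $\partial_\lambda Y$ through the loop at frozen phase. For $\gamma=0$ the quantity $x_1+\lambda x_2$ is conserved, so $F_1=1+\lambda(x_2-3+1/x_2)+O(\lambda^2)$. By the divergence theorem, the limit is a nonzero multiple of
\[
\frac d{dt}\re\Bigl(x_2+\frac1{x_2}\Bigr),\qquad x_2=1+2e^{it/4}.
\]
This vanishes at $t=0$, with derivative $-\frac1{16}(2+\frac2{27})$. The first assertion follows.

By continuity, it suffices to prove the second assertion for $\lambda=0$. In that case $x_1=e^{i\gamma t}=e^{i\gamma^2\tau}$, $x_3=\gamma x_1X$, and
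\[
\chi=\frac{|x_1|^2}{i\gamma}\Bigl(x_1,\ \frac{q-1-2\gamma}{2q}\,x_1^{-q}\Bigr),\qquad
\partial_\mu Q=\gamma x_3^{-q}-\sum_{l=1}^{q-1}x_3^{-l}x_1^{l-q}.
\]
Up to terms independent of $X$, and with errors which are $O(\gamma)$ in $C^1$ near the loop, this gives
\[
\Pi_1=x_1\bigl(X-2\bar X+O(\gamma)\bigr),\qquad
\Pi_2=\gamma^{1-q}x_1^{-q}\bigl(X^{-q}-X^{1-q}+O(\gamma)\bigr).
\]
By dominated convergence, we need only check that $\int(X-2\bar X+1)\,d\tau$ and $\int(X^{-q}-X^{1-q})\,d\tau$ are nonzero on the loop with $\gamma=0$. The first has real part $\int(1-\re X)\,d\tau>0$. For the second we use $(1/X-1)\,d\tau=i\,d\bar X$ and integrate by parts:
\[
i\oint X^{1-q}\,d\bar X=\pm2(q-1)\int_0^{2\pi}\Phi(\vartheta)e^{-iq\vartheta}d\vartheta,\qquad
\Phi(\vartheta)=\int_1^{\varrho(\vartheta)}r^{1-q}dr .
\]
Lagrange's inversion formula, applied to the equation for $\log\varrho$, gives
\[
\Phi(\vartheta)=\mathrm{const}+\sum_{n\ge1}\frac{(n+2-q)^{n-1}e^{q-2-n}}{n!}\cos^n\vartheta ,
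\]
with coefficients $O(n^{-3/2})$. The $q$-th Fourier coefficient of $\cos^n\vartheta$ is zero for $n<q$, positive for $n=q$ and nonnegative for $n>q$. So the $q$-th Fourier coefficient of $\Phi$ is positive.
\end{proof}

From now on $\gamma$ and $\lambda$ are fixed. A \emph{box} is a small set $\mathcal B=\{|\xi^+|,|\xi^-|\le1\}$, where $(\xi^+,\xi^-)$ are dilated smooth coordinates at the saddle of $g$ whose axes are the unstable and the stable manifold. A \emph{horizontal curve} is the graph in $\mathcal B$ of a $C^1$ function of $\xi^+\in[-1,1]$ with slope at most $1$ in absolute value. The next lemma says that the integral of $\Pi$ can be steered by timing one homoclinic excursion.

\begin{lemma}\label{shoe}
There exist $\kappa>0$ and $S\in\mathbb N$ with the following property. For every $\delta'>0$ there are a box, arbitrarily large integers $n$, and for each such $n$ vectors $\iota_1,\dots,\iota_S\in\C^2$ whose convex hull contains the closed ball of radius $2\kappa$ about $0$, such that, for each $s\le S$, every horizontal curve contains an arc with these properties:
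\begin{itemize}
\item[(i)] $g^n$ maps the arc onto a graph over $|\xi^+|\le2$ with height and slope at most $1/2$, and it expands $\xi^+$ along the arc by a factor of at least $n^2$;
\item[(ii)] for $\xi$ on the arc, the solution with $\mu=0$ starting at $(1,3,\xi)$ satisfies $\bigl|\int_0^{n\per}\Pi\,dt-\iota_s\bigr|\le\delta'$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply a nonzero real linear functional to the sequence $\rot_{s\Theta}\iota$, $s\ge1$. By \eqref{small} and Lemma \ref{homoclinic}, the result is a bounded sequence with mean zero and positive mean square, so it takes a positive value. By compactness, the convex hull of the first $S$ vectors contains a ball of some radius $2\kappa$, for some $S$. We put $l_s=\lfloor n/2\rfloor+s$ and $\iota_s=\rot_{l_s\Theta}\iota$.

The arcs come from the Smale--Birkhoff construction \cite[Sections 5.2, 5.3]{GH}. Recall the inclination lemma: the iterates of a curve transverse to the stable manifold approximate, in $C^1$, any compact arc of the unstable manifold, uniformly over uniformly transverse curves. So the $l_s$-th iterate of a horizontal curve contains a piece close to the unstable manifold at the homoclinic point. This piece crosses the stable manifold transversally, and a second application of the inclination lemma gives the graph in (i).

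All but a bounded number of the $n$ iterates lie in a fixed hyperbolic neighborhood of the saddle. Hence the expansion is exponential in $n$. For the same reason, the solution in (ii) stays within $C\diam(\mathcal B)(e^{-ct}+e^{-c(n\per-t)})$ of $e^{il_s\Theta}x^h(t-l_s\per)$, with $C,c$ independent of $\mathcal B$ and of large $n$. Therefore, as $n\to\infty$,
\[
\int_0^{n\per}\Pi\,dt=\iota_s+(\rot_{n\Theta}-I)(\rot_\Theta-I)^{-1}\int_0^\per\Pi(x^p)\,dt+O(\diam\mathcal B)+o(1).
\]
We choose $\mathcal B$ small, and then $n$ large with $n\Theta$ close to $2\pi\mathbb Z$.
\end{proof}

The second system consists of two vortices of small strength $\varsigma$ moving around a fixed vortex of strength one:
\[
\frac{dx_k}{d\tau}=W_k(x)\equiv\frac i{\bar x_k}+\frac{i\varsigma}{\bar x_k-\bar x_{3-k}},\qquad k=1,2 .
\]
We need a periodic orbit which has a nonzero mean dipole moment and which can be controlled by a dipole $p(\tau)\in\C$ placed at the origin.

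\begin{lemma}\label{pair}
There exist $\delta,\delta_1\in(0,1)$ such that, for all small $\varsigma>0$, this system has a periodic solution $\zeta$, of period $\tau_0<7$ and close to $(-e^{2i\tau}/\sqrt2,e^{i\tau})$ over one period, with these properties.
\begin{itemize}
\item[(i)] The time average $\langle\zeta_1+\zeta_2\rangle$ is real and positive.
\item[(ii)] To each $\eta^0\in\C^2$ with $|\eta^0|\le\delta_1$ corresponds a control $p^0\in C_c^\infty(0,\tau_0)$, real linear in $\eta^0$ and with $|p^0|\le1/2$, such that the solution of
\begin{equation}\label{lin}
\eta'=DW(\zeta)\eta+\bigl(i\bar p/\bar\zeta_k^{\,2}\bigr)_{k=1,2},\qquad\eta(0)=\eta^0,
\end{equation}
satisfies $|\eta(\tau_0)|\le\delta_1/2$ whenever $\sup_{\tau\le\tau_0}|\int_0^\tau(p-p^0)|\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Start at $(-\rho,1)$ with $\rho$ close to $1/\sqrt2$. For $\varsigma=0$, the vortices are next collinear with the origin when $\arg x_2=\pi/(\rho^{-2}-1)$. This angle equals $\pi$ at $\rho=1/\sqrt2$ and has nonzero derivative in $\rho$. By the implicit function theorem, for small $\varsigma$ we can choose $\rho$ so that both vortices are real again at a time $\tau_0/2$ close to $\pi$. By reflection, the orbit is periodic and has a real average.

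Along any solution we have
\[
\frac d{d\tau}\sum_k(-i)x_k|x_k|^2=(1-\varsigma)(x_1+x_2)+2\varsigma\frac{|x_1|^2-|x_2|^2}{\bar x_1-\bar x_2}.
\]
On the limiting orbit, $|x_1|^2-|x_2|^2=-1/2$, and a geometric series gives $\langle(\bar x_1-\bar x_2)^{-1}\rangle=-\langle\bar x_1/\bar x_2^2\rangle=1/\sqrt2$. Hence $\langle\zeta_1+\zeta_2\rangle=\varsigma/\sqrt2+O(\varsigma^2)$, which proves (i).

For (ii), let first $\varsigma=0$ and $\eta^0=0$. Write $\eta_k=\zeta_k(a_k+ib_k)$ and $(\varpi_1,\varpi_2)=(2,1)$. Then $a_k'=\varpi_k\im(p/\zeta_k)$ and $b_k'=-2\varpi_ka_k+\varpi_k\re(p/\zeta_k)$. For real $A_k,B_k$ it follows that
\[
\sum_k(A_ka_k+B_kb_k)(2\pi)=\re\int_0^{2\pi}p\sum_k\frac{\varpi_k}{\zeta_k}\bigl(B_k-iA_k+2i\varpi_kB_k(2\pi-\tau)\bigr)d\tau .
\]
The frequencies are distinct, so this vanishes for all test functions $p$ only if all $A_k$ and $B_k$ vanish. Hence $p\mapsto\eta(\tau_0)$ maps some four-dimensional real space of test functions onto $\C^2$. It still does so for small $\varsigma$, with uniformly bounded inverse. Let $p^0$ be the control in this space which steers $\eta^0$ to $0$, and take $\delta_1$ small. Duhamel's formula and an integration by parts give $|\eta(\tau_0)|\le C\sup|\int_0^\tau(p-p^0)|$, with $C$ independent of $\varsigma$. This determines $\delta$.
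\end{proof}

\section{Spreading of vorticity outside a noncircular obstacle}

We can now show that the exponent in Theorem \ref{upper} is optimal.

\begin{theorem}\label{lower}
Suppose that $\Omega$ is not a disk, and let $0<\beta<1/2$. There exist a constant $C$ and a solution of \eqref{euler} with $0<\alpha<m$, consisting of finitely many disjoint positive vortex patches with analytic boundaries, such that
\[
C^{-1}(1+t)^\beta\le\diam\supp\omega(\cdot,t)\le C(1+t)^\beta\qquad\text{for all }t\ge0 .
\]
Every patch goes to infinity, and the moment of inertia is comparable to $(1+t)^{2\beta}$.
\end{theorem}

The transformation $\omega(x,t)\mapsto\omega(\bar x,-t)$ gives a solution outside the reflected obstacle, with the same $\alpha$. It is therefore enough to construct a contracting solution on an interval $(-\infty,-t_0]$. We first work on $[-t_1,-t_0]$, with bounds independent of $t_1$.

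The constants are chosen in the following order. We already have $\gamma,\lambda,\kappa,\delta,\delta_1$. We apply Lemma \ref{shoe} with $\delta'=\kappa\delta/30$ and a large $n$, and then we take $\mu>0$ small. Next we fix $N\ge3$ with $2\beta/N<1-2\beta$, and we take $\varsigma>0$ small.

The patches are arranged in $N$ \emph{levels}. Level $1$ has three patches, of strengths $1,\lambda,\mu$. Level $j\ge2$ has two patches of strength $\varsigma\gamma_j$, where
\[
\gamma_j=(\gamma+1+\lambda+\mu)(1+2\varsigma)^{j-2}>0
\]
is $\gamma$ plus the total strength of the lower levels. Note that $0<\alpha<m$. We write $z^{(j)}$ and $y^{(j)}$ for the coordinates belonging to level $j$, and $P_j$ for the sum of $\Gamma_kz_k$ over that level. Let $H_1=H$. For $j\ge2$, let $H_j$ be the same expression for level $j$, with $\gamma_j$ in place of $\gamma$. Then $H_j(rx)=H_j(x)+a_j\log r$, where $a_1<0$ by \eqref{small}, and $a_j=\gamma_j^2(2\varsigma+\varsigma^2)$ for $j\ge2$. Define
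\[
\beta_j=\beta\,\frac{j(j-1)}{N(N-1)}\quad(2\le j\le N),\qquad
\beta_1=\frac1{|a_1|}\sum_{j\ge2}a_j\beta_j,\qquad r_j(t)=|t|^{\beta_j}.
\]
Thus $\sum a_j\beta_j=0$, as conservation of energy will require, and $0<\beta_1=O(\varsigma)$. For small $\varsigma$,
\begin{equation}\label{scales}
\frac{r_N^2}{|t|}\ll\frac{r_{N-1}}{r_N}\ll\dots\ll\frac{r_2}{r_3}\ll\frac{r_1}{r_2}\ll r_1^{-q},
\end{equation}
where $\ll$ means smaller by a positive power of $|t|$. We apply Proposition \ref{nf} with $K\beta_1\ge20$, and finally we take $t_0$ large.

Below, $o(1)$ denotes a quantity which tends to zero as $t_0\to\infty$, uniformly in $t_1$ and in the solutions considered. The constants in $O(\mu)$, $O(\mu^{1/2})$ and $O(\mu^{1/3})$ depend only on choices made before $\mu$.

A solution is \emph{separated} at time $t$ if $\|w\|\le|t|^{-10}$ and if, within each level $j$, the numbers $|z_k|/r_j$ and $|z_k-z_l|/r_j$ lie in $[1/C_*,C_*]$. Here $C_*$ is so large that the orbits of Lemmas \ref{shoe} and \ref{pair} satisfy these bounds with $C_*/2$. For a separated solution, $\vare=O(1/r_1)$ and $z-y=o(1)$. All our solutions will start with $w(-t_1)=0$.

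\begin{lemma}\label{basic}
As long as such a solution remains separated, $\|w\|\le C|t|^{-18}$ and the following hold.
\begin{itemize}
\item[(i)] The centroids $z^{(1)}$ satisfy the three vortex system up to an error $o(1/r_1)$. If $k,l$ are the patches of level $j\ge2$, then
\[
\dot z_k=\frac{i\gamma_j}{\bar z_k}+\frac{i\varsigma\gamma_j}{\bar z_k-\bar z_l}+\frac{i\bar P_{j-1}}{\bar z_k^2}+o\Bigl(\frac{r_{j-1}}{r_j^2}\Bigr).
\]
\item[(ii)] The function $\mathcal L=(2\pi r_1^2)^{-1}\int_{D_1\cup D_2\cup D_3}|x|^2\omega\,dx=L(z^{(1)}/r_1)+o(1)$ satisfies
\[
r_1^2\dot{\mathcal L}=-2qb\im Q(z^{(1)})+o(r_1^{-q}).
\]
\item[(iii)] The sum $\sum_jH_j(z^{(j)}/r_j)$ differs from its initial value by $o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{normal}, $\Lambda$ is real and diagonal and $\mathcal N=O(|t|^{-20})$. Integration from $-t_1$ gives $\|w^1\|\le C|t|^{-19}$, and then $\|w^2\|\le C|t|^{-18}$.

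The velocity $\dot z_k$ is the mean of $u_k$ over $D_k$. On level $j$, replacing the patches and the obstacle by point vortices in \eqref{far} causes an error $O(r_j^{-2})$. The higher levels contribute $O(1/r_{j+1})$. For $j\ge2$, we expand the field of the lower levels in powers of $1/\bar z_k$. The omitted terms are $O(r_{j-1}^2/r_j^3)$ and, if $j\ge3$, $O(r_{j-2}/r_j^2)$. Now (i) follows from \eqref{scales}.

The derivative of $r_1^2\mathcal L$ is $-\frac1\pi\int x^\perp\cdot\nabla\psi\,\omega\,dx$, integrated over level $1$. The higher levels contribute $O(r_1/r_2)$. Within level $1$, the rotation invariant terms in \eqref{far} and \eqref{expand} cancel after symmetrization. What remains is
\[
-2\,\partial_\vartheta\bigl[b\re Q(e^{i\vartheta}z^{(1)})\bigr]_{\vartheta=0}+O(r_1^{-q-1}).
\]
Differentiating the factor $r_1^2$ produces a term $O(r_1^2/|t|)$. So (ii) follows from \eqref{scales}.

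Finally, the energy
\[
\frac\gamma{2\pi}\int\log|T|\,\omega\,dx+\frac1{8\pi^2}\iint\bigl(\log|x-x'|+\mathcal R(x,x')\bigr)\omega(x)\omega(x')\,dxdx'
\]
has derivative $\frac1{2\pi}\int u\cdot\nabla\psi\,\omega\,dx=0$. By \eqref{round}, the self-energy of each patch is constant up to $o(1)$. The other terms add up to $\sum_jH_j(z^{(j)})+o(1)$. Since $\sum a_j\log r_j=0$, this proves (iii).
\end{proof}

We next transfer Lemma \ref{shoe} to the Euler flow. A \emph{block} is the evolution from a crossing of $\Sigma$ by $(y_1,y_2)$ to the $n$-th following crossing. A crossing is described by $\xi=y_3/y_1$ and by
\[
\mathbf c=(\log y_1,\ \sigma,\ t,\ y^{\rm out},\ \phi,\ w),\qquad y^{\rm out}=(y^{(2)},\dots,y^{(N)}).
\]
We measure variations of $\mathbf c$ by
\[
\|\delta\mathbf c\|=|\delta\log y_1|+|\delta\sigma|+\frac{|\delta t|}{r_1^2}+\frac{|\delta y^{\rm out}|}{r_1^{1/2}}
+\frac{|\delta\phi|+\|\delta w^1\|}{|t|^2}+\frac{\|\delta w^2\|}{|t|^4}.
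\]
A $C^1$ curve of crossings, parametrized by $\xi^+\in[-1,1]$, is \emph{admissible} if $\xi$ describes a horizontal curve and $\|d\mathbf c/d\xi^+\|\le\mu^{1/2}$. Its \emph{midpoint} is the point $\xi^+=0$.

\begin{lemma}\label{block}
Let $\mathcal C$ be an admissible curve whose points are reached by separated solutions. Suppose that on $\mathcal C$ each $z^{(j)}/r_j$, $j\ge2$, is within $o(1)$ of a rotated copy of the orbit $\zeta$, and that
\begin{equation}\label{shape}
\bigl||y_1|/r_1-1\bigr|+|\sigma-3|\le\mu^{1/3}.
\end{equation}
Let $r$ and $\vartheta$ be the values of $r_1$ and $\arg y_1$ at the midpoint. Then, for each $s\le S$, some arc of $\mathcal C$ is mapped by one block onto an admissible curve. For solutions starting on this arc, the block lasts a time $n\per r^2(1+O(\mu^{1/3}))$, they remain separated, and over the block
\begin{equation}\label{impulse}
\int(P,Q)(z^{(1)})\,dt=\Delta\chi+\mu\diag(r^3,r^{2-q})\bigl(\rot_\vartheta\iota_s+E\bigr),\qquad|E|\le2\delta',
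\end{equation}
where $\Delta\chi$ is the increment of $\chi(z_1,z_2)$.
\end{lemma}

\begin{proof}
We consider only the arc given by Lemma \ref{shoe}, and we use $r^2$ as unit of time. While the solution is separated, both $y^{(1)}/r$ and $z^{(1)}/r$ satisfy the three vortex system up to $o(1)$. So they remain within $O(\mu^{1/3})$ of an orbit from Lemma \ref{shoe}, rotated by $\vartheta$. Meanwhile the other levels move by $o(1)$, and $w$ is controlled by Lemma \ref{basic}. Hence the solution remains separated, and the duration is as stated. Formula \eqref{impulse} follows from \eqref{cob} and Lemma \ref{shoe}(ii), since the additional error in $E$ is $O(\mu^{1/3})+o(1)$.

Now linearize \eqref{normal} in the variables
\[
r^{-1}\delta y^{(1)},\quad r^{-1/2}\delta y^{\rm out},\quad|t|^{-2}\delta\phi,\quad|t|^{-2}\delta w^1,\quad|t|^{-4}\delta w^2 ,
\]
with the weights frozen. Since $r_2\ge r_1^3$, the matrix $DV$ differs by $O(r^{-3})$ from the three vortex Jacobian extended by zero. Up to an operator of norm $o(1)$, the linearized system is therefore the direct sum of the linearized three vortex system, the norm preserving equation generated by $ir^2\Lambda$, and zero. Indeed, the neglected entries are $O(r^{-1/2})$ for $DV$, $O(r^3|t|^{-2})$ for $D\tilde\nu$ and $B$, and $O(r^2|t|^{-6})$ for all other terms. The variation of the return time adds a multiple of the vector field, whose $y^{\rm out}$, $\phi$ and $w$ components are $o(1)$ in these units. The weights change by a factor $1+o(1)$ during the block.

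For the three vortex system with $\mu=0$, a block sends $(\log y_1,\sigma,t)$ to
\[
\bigl(\log y_1+in\Theta(\sigma),\ \sigma,\ t+n|y_1|^2\per(\sigma)\bigr),
\]
independently of $\xi$. Consequently, the true block map $(\xi,\mathbf c)\mapsto(\hat\xi,\hat{\mathbf c})$ satisfies
\begin{gather*}
\hat\xi=g^n(\xi)+O(\mu^{1/3}),\qquad\partial_\xi\hat\xi=Dg^n(\xi)+O(\mu^{1/3}),\qquad\|\partial_{\mathbf c}\hat\xi\|\le C(n),\\
\partial_\xi\hat{\mathbf c}=O(\mu),\qquad\|\partial_{\mathbf c}\hat{\mathbf c}\|\le C_0n ,
\end{gather*}
where $C(n)$ is independent of $\mu$, and $C_0$ depends only on $\gamma$ and $\lambda$. Along the arc, $\hat\xi$ is thus within $O(\mu^{1/3})$ of $g^n(\xi)$ in $C^1$. By Lemma \ref{shoe}(i), it describes a horizontal curve on a subarc, and $|d\hat\xi^+/d\xi^+|\ge n^2/2$. Finally,
\[
\|d\hat{\mathbf c}/d\hat\xi^+\|\le2n^{-2}\bigl(C_0n\mu^{1/2}+O(\mu)\bigr)\le\mu^{1/2},
\]
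provided that $n\ge4C_0$ and $\mu$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
\emph{Step 1: target motion of the outer levels.} For $j\ge2$, let $\tau_j(t)=\gamma_j\int_{-t_1}^tr_j^{-2}$. A \emph{$j$-cycle} is a time interval on which $\tau_j$ runs between consecutive multiples of $\tau_0$. On each $j$-cycle we shall choose one of the controls of Lemma \ref{pair}(ii). Together they form a smooth function $p_j^0(t)$.

Given these functions, we set $U_N=1$ and define, for decreasing $j$,
\begin{gather*}
v_j=U_{j+1}\,p^0_{j+1}\quad(1\le j<N),\\
U_j=\frac{e^{i\vartheta_j}+v_j}{1+\bar v_je^{i\vartheta_j}},\qquad
\vartheta_j(t)=\int_{-t_1}^t\frac1{r_jr_{j+1}}\quad(2\le j<N).
\end{gather*}
Then $|v_j|\le1/2$, $|U_j|=1$, $\dot v_j=O(r_{j+1}^{-2})$ and $\dot U_j=O(1/(r_jr_{j+1}))$. For frozen $v_j$, the mean of $U_j$ over $\vartheta_j$ is $v_j$. The function $v_j$ is the normalized dipole moment which level $j+1$ requires from level $j$, and $U_j$ is an orientation of level $j$ which supplies it on average.

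Put $c_1=\mu\kappa/(n\per)$, and $c_j=\varsigma\gamma_j\langle\zeta_1+\zeta_2\rangle>0$ for $j\ge2$. For $j\ge2$, define the error $\eta_j\in\C^2$ and the actual control $p_j$ by
\[
z^{(j)}=r_jU_j\bigl(\zeta(\tau_j)+\epsilon_j\eta_j\bigr),\qquad
\epsilon_j=\frac{c_{j-1}r_{j-1}}{\gamma_jr_j},\qquad p_j=\frac{\bar U_jP_{j-1}}{c_{j-1}r_{j-1}} .
\]
For a separated solution $p_j$ is bounded. By \eqref{scales}, $r_j^2(|t|^{-1}+|\dot U_j|)=o(\epsilon_j)$. So Lemma \ref{basic}(i) gives, as long as $\eta_j$ is bounded,
\begin{equation}\label{error}
\frac{d\eta_j}{d\tau_j}=DW(\zeta)\eta_j+\bigl(i\bar p_j/\bar\zeta_k^{\,2}\bigr)_{k=1,2}+o(1).
\end{equation}

\emph{Step 2: the selection rule.} We construct admissible curves $\mathcal C_0,\mathcal C_1,\dots$, each the image of an arc of the previous one. On $\mathcal C_0$ we take
\[
t=-t_1,\quad y_1=r_1,\quad\sigma=3,\quad\xi^-=0,\quad y^{(j)}=r_j\zeta(0)\ \ (j\ge2),\quad\phi=0,\quad w=0 .
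\]
Here all $U_j=1$ and $\eta_j=o(1)$. We also keep track of a vector $Z_l\in\C^2$, starting with $Z_0=0$. Given $\mathcal C_l$, we evaluate $t$, $r_1$, $\vartheta=\arg y_1$, $\eta_j$ and $\mathcal L$ at its midpoint, and we proceed as follows.
\begin{itemize}
\item[(a)] If a $j$-cycle starts before $t+2n\per r_1^2$ and has no control yet, we assign to it the control corresponding to $\eta^0=\eta_j$.
\item[(b)] We set $\mathbf d_l=\kappa\,(v_1(t),\pm i/2)$, with the plus sign exactly when $\mathcal L>1+9\lambda$.
\item[(c)] We choose $s$ with $Z_l\cdot\rot_\vartheta\iota_s\le-2\kappa|Z_l|$, for the real scalar product. This is possible by Lemma \ref{shoe}. We put $Z_{l+1}=Z_l+\rot_\vartheta\iota_s-\mathbf d_l$, and we obtain $\mathcal C_{l+1}$ from Lemma \ref{block} with this $s$.
\end{itemize}
By (a), the functions $p_j^0$, $v_j$ and $U_j$ are defined throughout the next block, and they are the same for all the solutions retained. Since $|\mathbf d_l|\le\kappa$, we have $|Z_{l+1}|^2\le|Z_l|^2-2\kappa|Z_l|+C$. Hence $Z_l$ is bounded, and over any run of consecutive blocks
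\begin{equation}\label{greedy}
\sum\rot_\vartheta\iota_s=\sum\mathbf d_l+O(1).
\end{equation}

We prove by induction on $l$ that every solution leading from $\mathcal C_0$ to $\mathcal C_l$ is separated, satisfies \eqref{shape} on $\mathcal C_0,\dots,\mathcal C_l$, and obeys
\begin{equation}\label{track}
|\eta_j(t)|\le\delta_1\quad\text{whenever $t$ is within $4n\per r_1^2$ of the start of a $j$-cycle.}
\end{equation}
This is clear for $l=0$. Assume it for $l$. By \eqref{error} and Gronwall's lemma on each cycle, $\eta_j$ is bounded by a constant independent of $l$, $t_0$ and $t_1$. Thus
\begin{equation}\label{close}
z^{(j)}/r_j=U_j\zeta(\tau_j)+o(1),\qquad j\ge2 .
\end{equation}
So (a) is legitimate and Lemma \ref{block} applies. During the new block the solutions remain separated and $\eta_j$ changes by $o(1)$, so \eqref{error} and \eqref{close} continue to hold. We fix a solution leading to $\mathcal C_{l+1}$ and verify \eqref{track} and \eqref{shape} for it.

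\emph{Step 3: the outer levels follow their targets.} We claim that, on any part $I$ of a $j$-cycle which the solution has already traversed,
\begin{equation}\label{supply}
\Bigl|\int_I(p_j-p_j^0)\,d\tau_j\Bigr|\le\delta .
\end{equation}
On a $j$-cycle, $U_j$ and all the scales are constant up to a factor $1+o(1)$. So it suffices to compare $P_{j-1}$ with $c_{j-1}r_{j-1}v_{j-1}$.

Let $j\ge3$. By \eqref{close}, the mean of $P_{j-1}$ over a $(j-1)$-cycle is $c_{j-1}r_{j-1}(U_{j-1}+o(1))$. Its mean over one revolution of $\vartheta_{j-1}$ is therefore $c_{j-1}r_{j-1}(v_{j-1}+o(1))$. Here we use that the three time scales satisfy $r_{j-1}^2\ll r_{j-1}r_j\ll r_j^2$. Hence the integral in \eqref{supply} is $o(1)$.

Let $j=2$. We add the first components of \eqref{impulse} over the blocks contained in $I$ and use \eqref{greedy}. The increments of $\chi$ telescope. They, the incomplete blocks and the error in \eqref{greedy} contribute $O(r_1^3)$. By the definition of $c_1$ and the duration of a block,
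\[
\Bigl|\int_I(P_1-c_1r_1v_1)\,dt\Bigr|\le\Bigl(\frac{2\delta'}\kappa+O(\mu^{1/3})\Bigr)c_1r_1|I|+o(r_1r_2^2).
\]
So the left side of \eqref{supply} is at most $14\delta'/\kappa+O(\mu^{1/3})+o(1)<\delta$. This proves the claim.

Along an admissible curve, and over a bounded number of blocks, $z^{(j)}-r_jU_j\zeta(\tau_j)$ varies by $O(r_1^{1/2})=o(r_j\epsilon_j)$. Hence, at the start of each $j$-cycle, our solution has $\eta_j=\eta^0+o(1)$, where $\eta^0$ is the midpoint value used in (a). By \eqref{error}, \eqref{supply} and Lemma \ref{pair}(ii), we get $|\eta_j|\le\delta_1/2+o(1)$ at all times within $4n\per r_1^2$ of the end of that cycle. If the cycle is not quite complete, we apply the lemma with $p_j$ extended by $p_j^0$ over the missing part, whose length in $\tau_j$ is $o(1)$. Near the start of the first cycle, $\eta_j=o(1)$. This proves \eqref{track}.

\emph{Step 4: the first level keeps its size and shape.} Let $\ell=\mathcal L-(1+9\lambda)$. Initially $\ell=O(\mu)$. Along each of our admissible curves, $\ell$ varies by less than $C_1\mu^{1/2}$, with $C_1$ independent of $\mu$. Suppose that our solution has $\ell>C_1\mu^{1/2}$ during $M$ consecutive blocks. Then (b) selects the plus sign for all of them. By \eqref{impulse} and \eqref{greedy}, over these blocks
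\[
r_1^{q-2}\int\im Q\,dt\ge\mu M\kappa/4-C ,
\]
with $C$ independent of $M$. Fix $M$, independently of $t_0$, so that the right side is at least $1$. By Lemma \ref{basic}(ii), $\ell$ is then smaller at the end of these blocks than at their beginning. The symmetric statement holds if $\ell<-C_1\mu^{1/2}$. By the same lemma, $\ell$ changes by only $o(1)$ in $M$ blocks. We conclude that $|\ell|\le C_1\mu^{1/2}+o(1)$ at all times.

For $j\ge2$, the function $H_j$ is rotation invariant and constant along $\zeta$. So \eqref{close} and Lemma \ref{basic}(iii) show that $H(z^{(1)}/r_1)$ is constant up to $o(1)$. Consequently the functions $H$ and $L$ with $\mu=0$, evaluated at $(y_1,y_2)/r_1$, stay within $O(\mu^{1/2})$ of their values at $(1,3)$.

On $\Sigma$, the Jacobian matrix of these two functions with respect to $(\log|x_1|,\sigma)$ at $(1,3)$ is
\[
\begin{pmatrix}\gamma(1+\lambda)+\lambda&\lambda(\frac12+\frac\gamma3)\\[2pt] 2(1+9\lambda)&6\lambda\end{pmatrix}.
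\]
Its determinant is negative by \eqref{small}. On $\mathcal C_{l+1}$ the left side of \eqref{shape} is $O(\mu^{1/3})$, by the proof of Lemma \ref{block}. The inverse function theorem improves this to $O(\mu^{1/2})$. This gives \eqref{shape} and completes the induction.

\emph{Step 5: passage to the limit.} We continue until the time at the midpoint exceeds $-t_0$. For every $t_1>t_0$ we obtain a solution of \eqref{contour} which is separated on $[-t_1,-t_0]$. On each compact time interval, $X_k$ and $\partial_tX_k$ are bounded in $\mathcal W$ independently of $t_1$. Along a sequence $t_1\to\infty$, the curves converge in $C^2(\T)$, locally uniformly in time, to a solution of \eqref{contour} on $(-\infty,-t_0]$.

By Fatou's lemma and \eqref{round}, the limit curves are close to circles in $\mathcal W$, so they are analytic Jordan curves. The patches of level $j$ are at distances comparable to $|t|^{\beta_j}$ from the origin and from each other. Since $0<\beta_1<\dots<\beta_N=\beta$, reflection and time reversal give the theorem.
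\end{proof}

We end with two questions which are left open. First, the best logarithmic factor in Theorem \ref{upper} is not determined. Second, our examples have $\alpha$ slightly smaller than $m$, and the balance $\sum a_j\beta_j=0$ uses the opposite signs of the circulations around the obstacle and at infinity. We do not know whether a smaller exponent holds under the additional assumption $\alpha\le0$ or $\alpha\ge m$.

\end{document}
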